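\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\OG}{\operatorname{OG}}

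\def\ge{\geqslant}
\def\le{\leqslant}

\title{Birational automorphisms of quadrics without points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the finite groups acting birationally on the
generic quadric of any dimension in characteristic zero, and on several other
classes of quadrics without points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\Bir(X)$ of birational automorphisms of a variety $X$ is usually too
large to be described, and one often studies it through its finite subgroups.
The first thing to decide is whether their orders are bounded.

\begin{definition}[{see \cite{PS}}]
A group has \emph{bounded finite subgroups} if the orders of its finite
subgroups have a common upper bound. It is \emph{Jordan} if its finite subgroups
contain normal abelian subgroups of uniformly bounded index.
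\end{definition}

Over a finitely generated extension of $\QQ$, the group $\Bir(X)$ always has
bounded finite subgroups, by the work of Prokhorov and Shramov~\cite{PS} and
Birkar~\cite{Birkar}. Over a field containing all roots of unity, such as the
function field of a complex variety, this fails already for~$\PP^1$. Bandman and
Zarhin discovered that the absence of points can restore boundedness.

\begin{theorem}[{\cite[\S4]{BZ}, \cite{SV-groups}}]
\label{theorem:Aut}
Let $Q$ be a smooth quadric without points over a field of characteristic zero
containing all roots of unity. Then $\Aut(Q)$ has bounded finite subgroups. If
$Q$ is a conic, these subgroups embed into~$\mumu_2^2$.
\end{theorem}

Shramov and Vologodsky settled the corresponding problem for birational
automorphisms in dimension two.

\begin{theorem}[{\cite{SV-surfaces}}]
\label{theorem:surfaces}
Let $S$ be a geometrically rational surface over a field of characteristic zero
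containing all roots of unity. Then $\Bir(S)$ has bounded finite subgroups if and
only if $S$ is not birational to the product of $\PP^1$ and a conic.
\end{theorem}

Theorem~\ref{theorem:surfaces} relies on the birational classification of
surfaces, which has no counterpart in high dimension. Birational rigidity is of
no help either, since quadrics carry many fibrations, and hence many birational
automorphisms. We know of no birational version of Theorem~\ref{theorem:Aut} in
the literature for any quadric of dimension greater than two.

We prove such a version in all dimensions, with the exact list of groups. By the
\emph{generic quadratic form} in $n$ variables over a field $k$ we mean the form
over $k(b_{ij}\mid 1\le i\le j\le n)$ whose symmetric matrix has the independent
variables $b_{ij}$ as its entries.

\begin{theorem}\label{theorem:main}
Let $Q\subset\PP^{n-1}$, where $n\ge 3$, be the quadric given by a quadratic
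form~$q$ over a field $\KK$ of characteristic zero. Assume that we are in one of
the following cases.
\begin{itemize}
\item[(i)] The form $q$ is generic over some field $k$.

\item[(ii)] One has $q=\sum a_ix_i^2$ with $a_i\in\KK^*$, and $\KK$ has a valuation
$v$ with value group~$\Gamma$ and residue characteristic $0$ or $2$ such that the
classes of $v(a_1),\ldots,v(a_n)$ in~$\Gamma/2\Gamma$ are pairwise distinct.
Moreover, either $n-1$ is a power of~$2$, or the last of these classes is not in
the span of the others.

\item[(iii)] One has $\KK=\CC(t_1,\ldots,t_m)$ and $n\le 2^{m-1}+1$, and for some
$e\ge m-1$ the entries~$b_{ij}$, $i\le j$, of the matrix of $q$ are polynomials of
degree $e$ whose coefficients, taken together, are algebraically independent
over~$\QQ$.
\end{itemize}
Then a finite group embeds into $\Bir(Q)$ if and only if it is isomorphic
to~$\mumu_2^r$ with $r\le n-1$.
\end{theorem}

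\begin{remark}
Case~(ii) contains every quadric of dimension $2^s-1$, $s\ge 1$, without points
over $\CC((t_1))\ldots((t_m))$. Case~(iii) concerns very general quadric bundles
over~$\PP^m$. Some assumption beyond the absence of points is necessary, see
Example~\ref{example:Pfister}.
\end{remark}

For a generic form we can also decide boundedness for the other varieties of
isotropic flags. We write $\OG(m,q)$ for the variety of $m$-dimensional totally
isotropic subspaces of~$q$.

\begin{theorem}\label{theorem:flags}
Let $k$ be a field of characteristic zero containing all roots of unity, and let
$q$ be the generic form in $n$ variables over $k$. Let $Y$ be the variety of flags
of totally isotropic subspaces of dimensions $0<m_1<\ldots<m_s<n/2$. Then
$\Bir(Y)$ has bounded finite subgroups if and only if $s=1$. For $Y=\OG(m,q)$,
every finite subgroup of $\Bir(Y)$ is isomorphic to~$\mumu_2^r$ with
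$r\le\dim Y+m$.
\end{theorem}

Our argument works for diagonal forms of any prime degree. For cubic surfaces
without points, compare~\cite{Shramov}.

\begin{proposition}\label{proposition:prime}
Let $p$ be a prime, and let $k$ be a field of characteristic zero containing a
primitive $p$-th root of unity. Let $X\subset\PP^{n-1}$, where $n\ge 3$, be the
hypersurface $\sum a_ix_i^p=0$ over the field of rational functions
$k(a_1,\ldots,a_n)$. Then a finite group embeds into $\Bir(X)$ if and only if it
is isomorphic to~$\mumu_p^r$ with $r\le n-1$.
\end{proposition}

Bandman and Zarhin used the case of conics in Theorem~\ref{theorem:Aut} to prove
that a conic bundle without rational sections over a non-uniruled base has a
Jordan group of birational automorphisms. Their reasoning now applies to
quadric bundles of arbitrary relative dimension.

\begin{corollary}\label{corollary:Jordan}
Let $X\to B$ be a dominant morphism of complex varieties, where $B$ is not
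uniruled and the generic fiber is a quadric as in Theorem~\ref{theorem:main}.
Then $\Bir(X)$ is Jordan.
\end{corollary}

The proofs use neither the minimal model program nor regularization of
birational actions. We find a valuation of residue characteristic $2$ for which
\emph{every} birational automorphism of $Q$ is congruent to the identity
modulo~$2$. We then argue as in Minkowski's lemma on finite groups of integer
matrices congruent to the identity modulo~$2$. The congruence refines a known
phenomenon in positive characteristic: a quasilinear hypersurface that acquires
only one point over its own function field has no rational self-maps except the
identity; see the work of Totaro~\cite{Totaro} and Scully~\cite{Scully} on such
hypersurfaces. The use of inseparability to study birational geometry in
characteristic zero goes back to Koll\'ar~\cite{Kollar}. Chen, Ji, and
Stapleton~\cite{CJS} applied it to torsion in the birational automorphism groups
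of Fano hypersurfaces of large degree.

A quadric without points whose first Witt index equals $1$ is not ruled, by a
theorem of Karpenko and Merkurjev~\cite{KM}. In view of
Theorem~\ref{theorem:surfaces}, one may expect $\Bir(Q)$ to have bounded finite
subgroups for all such quadrics over fields of characteristic zero containing all
roots of unity. We do not prove this: our method needs a suitable valuation.

\smallskip
Section~\ref{section:preliminaries} recalls some facts about valuations and about
forms in positive characteristic. Section~\ref{section:congruences} contains the
congruence and the version of Minkowski's lemma. We apply them to diagonal
hypersurfaces in Section~\ref{section:hypersurfaces} and to orthogonal
Grassmannians in Section~\ref{section:Grassmannians}. The statements above are
deduced in Section~\ref{section:results}.

\smallskip
\textbf{Notation and conventions.}
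The symbol $\mumu_n$ stands for a cyclic group of order $n$. Birational
automorphisms of a variety are defined over its base field. Valuations are written
additively and may have any rank. A bar denotes the image in the residue field.
For a field $E$ of characteristic $p$, we write $E^p$ for its subfield of $p$-th
powers.

\section{Preliminaries}
\label{section:preliminaries}

We will use three standard facts about valuations, see e.g.~\cite{EP}.

First, a valuation extends to every larger field. In particular, every field of
characteristic zero has a valuation of any prescribed residue characteristic~$p$.

Second, a valuation of a field $k$ with residue field $\kappa$ has a \emph{Gauss
extension} to $k(t_1,\ldots,t_m)$, for which the value of a polynomial is the least
value of its coefficients. It has the same value group, and its residue field is
the field of rational functions $\kappa(t_1,\ldots,t_m)$. Every element of its
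valuation ring is a quotient of two polynomials with integral coefficients, where
the denominator is a unit.

Third, for a finite extension of valued fields, the product of the ramification
index and the residue degree is at most the degree of the extension.

\begin{definition}
Elements $\alpha_1,\ldots,\alpha_r$ of a field $E$ of characteristic $p$ are
\emph{anisotropic over}~$E$ if they are linearly independent over $E^p$, that is,
if the form $\sum\alpha_iz_i^p$ has no non-trivial zero over $E$.
\end{definition}

This property is preserved by purely transcendental extensions, as one sees by
clearing denominators and comparing leading coefficients.

Suppose that $\alpha_1,\ldots,\alpha_n$ are anisotropic over a field $\kappa$ of
characteristic $p$, where $n\ge 3$. Then the polynomial
\begin{equation}\label{eq:reduction}
\alpha_1x_1^p+\ldots+\alpha_{n-1}x_{n-1}^p+\alpha_n
\end{equation}
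is irreducible over $\kappa$. Indeed, it is proportional to $x_1^p-c$, where
$c\in\kappa[x_2,\ldots,x_{n-1}]$ is not a $p$-th power because its constant term
$-\alpha_n/\alpha_1$ is not one. We denote by $E(\alpha)$ the function field of
the affine hypersurface defined by~\eqref{eq:reduction}.

\begin{definition}
We call a tuple $\alpha=(\alpha_1,\ldots,\alpha_n)$ \emph{rigid over} $\kappa$ if
it is anisotropic over~$\kappa$, and $\alpha_1,\ldots,\alpha_{n-1}$ remain
anisotropic over $E(\alpha)$.
\end{definition}

\begin{lemma}\label{lemma:transcendental}
Let $\alpha_1,\ldots,\alpha_{n-1}$ be anisotropic over a field $\kappa_0$, and let
$t$ be a variable. Then $\alpha=(\alpha_1,\ldots,\alpha_{n-1},t)$ is rigid over
$\kappa=\kappa_0(t)$.
\end{lemma}

\begin{proof}
The elements $\alpha_1,\ldots,\alpha_{n-1}$ are anisotropic over $\kappa$. Their
span over $\kappa^p$ lies in~$\kappa_0(t^p)$, so it does not contain $t$. Thus
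$\alpha$ is anisotropic. Solving the equation of the hypersurface for~$t$, we see
that $E(\alpha)=\kappa_0(x_1,\ldots,x_{n-1})$ is purely transcendental
over~$\kappa_0$. So $\alpha_1,\ldots,\alpha_{n-1}$ are anisotropic over $E(\alpha)$.
\end{proof}

Our other source of rigid tuples is the separation theorem of Hoffmann and
Laghribi.

\begin{theorem}[{\cite[Theorem~1.1]{HL}}]\label{theorem:HL}
Let $\varphi$ and $\psi$ be anisotropic, possibly singular, quadratic forms over a
field of characteristic $2$. If $\dim\varphi\le 2^s<\dim\psi$ for some $s\ge 1$,
then $\varphi$ is anisotropic over the function field of the quadric $\psi=0$.
\end{theorem}

\begin{corollary}\label{corollary:HL}
In characteristic $2$, every anisotropic tuple of length $2^s+1$, where $s\ge 1$,
is rigid.
\end{corollary}

\section{Congruences for automorphisms}
\label{section:congruences}

Here we bound finite groups of field automorphisms that are close to the identity
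with respect to a valuation.

Fix a prime $p$ and an extension $\LL\subset F$ of fields of characteristic zero.
Assume that $\LL$ contains a primitive $p$-th root of unity $\zeta$, and put
$\pi=\zeta-1$; thus $\pi=-2$ if $p=2$. Let $w$ be a valuation of $F$ with
valuation ring $R$ and residue field $E$ of characteristic $p$. Let
$\OO=R\cap\LL$, and let $\mm$ and $\kappa$ be the maximal ideal and the residue
field of $\OO$. Since $p/\pi^{p-1}$ is a unit of $\ZZ[\zeta]$, we have
$$
w(p)=(p-1)w(\pi)>0.
$$

\begin{lemma}\label{lemma:congruence}
Let $a_1,\ldots,a_r\in R$ be elements whose residues are anisotropic over~$E$.
Suppose that $x_1,\ldots,x_r\in R$ and $y_1,\ldots,y_r\in F$ satisfy
$$
\sum a_iy_i^p=\sum a_ix_i^p.
$$
Then $y_i-x_i\in\pi R$ for all $i$.
\end{lemma}

\begin{proof}
For any $z_1,\ldots,z_r\in F$, not all zero, one has
\begin{equation}\label{eq:norm}
w\Big(\sum a_iz_i^p\Big)=p\cdot\min_i w(z_i).
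\end{equation}
To see this, divide by $z_j^p$, where $z_j$ has the least value, and pass to~$E$.
By~\eqref{eq:norm}, all $y_i$ lie in $R$.

Put $z_i=y_i-x_i$. We may assume that not all $z_i$ vanish. Let
$\lambda=\min_i w(z_i)$. The binomial formula gives
$y_i^p-x_i^p-z_i^p\in pz_iR$. Multiplying by $a_i$, summing, and
using~\eqref{eq:norm}, we get
$$
p\lambda=w\Big(\sum a_iz_i^p\Big)\ge w(p)+\lambda.
$$
Hence $\lambda\ge w(\pi)$.
\end{proof}

\begin{definition}\label{definition:coordinates}
Elements $x_1,\ldots,x_N\in R$ are \emph{integral coordinates} on $F$ over $\LL$ if
\begin{itemize}
\item[(a)] every element of $R$ has the form $P(x)/P'(x)$, where $P$ and $P'$ are
polynomials over $\OO$ and $P'(x)$ is a unit of $R$;
\item[(b)] every element of $F^*$ is the product of an element of $\LL^*$ and a
unit of $R$.
\end{itemize}
\end{definition}

The $x_i$ need not be algebraically independent. Condition~(a) gives
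$E=\kappa(\bar{x}_1,\ldots,\bar{x}_N)$, and condition~(b) shows that the maximal
ideal of $R$ is $\mm R$.

The next lemma is our version of Minkowski's lemma.

\begin{lemma}\label{lemma:Minkowski}
Let $x_1,\ldots,x_N$ be integral coordinates on $F$ over $\LL$. Suppose that
$g(x_i)-x_i\in\pi R$ for all $i$ and all $g\in\Aut(F/\LL)$.
\begin{itemize}
\item[(i)] There is a homomorphism with torsion-free kernel from $\Aut(F/\LL)$ to
the additive group $\Der_\kappa(E)$ of $\kappa$-derivations of $E$.
\item[(ii)] Every finite subgroup of $\Aut(F/\LL)$ is isomorphic to $\mumu_p^r$
with $r\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g\in\Aut(F/\LL)$. For a polynomial $P$ over $\OO$ one has
$g(P(x))-P(x)\in\pi R$. In particular, if $P(x)$ is a unit, then so is $g(P(x))$.
By condition~(a), we obtain
\begin{equation}\label{eq:congruence}
g(f)-f\in\pi R\qquad\text{for all } f\in R.
\end{equation}
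Therefore $\delta_g=(g-1)/\pi$ is an $\OO$-linear map from $R$ to itself. It
preserves the maximal ideal $\mm R$, and so induces a $\kappa$-linear map
$D_g\colon E\to E$. The identities
\begin{align*}
\delta_g(ff')&=f\delta_g(f')+f'\delta_g(f)+\pi\delta_g(f)\delta_g(f'),\\
\delta_{gh}&=\delta_g+\delta_h+\pi\,\delta_g\circ\delta_h
\end{align*}
show that $D_g$ is a derivation and that $D_{gh}=D_g+D_h$.

To finish the proof of~(i), we check that $D_g\neq 0$ whenever $g$ has prime
order~$\ell$. Choose $f\in F$ with $u=g(f)-f\neq 0$. By condition~(b), after
multiplying $f$ by a constant we may assume that $u$ is a unit of $R$. One has
$$
u+g(u)+\ldots+g^{\ell-1}(u)=0.
$$
By~\eqref{eq:congruence}, this gives $\ell\bar{u}=0$, so that $\ell=p$. By Kummer
theory, there is $u'\in F^*$ with $g(u')=\zeta u'$, and again we may take $u'$ to be
a unit. Then $\delta_g(u')=u'$, and thus $D_g\neq 0$.

Now let $G\subset\Aut(F/\LL)$ be finite. By~(i), it embeds into a vector space
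over~$\FF_p$, so $G\cong\mumu_p^r$ for some $r$. Apply Kummer theory to the
extension $F/F^G$. For each of the $p^r$ homomorphisms $\chi\colon G\to\FF_p$, we
find $u_\chi\in F^*$ such that
$$
g(u_\chi)=\zeta^{\chi(g)}u_\chi\qquad\text{for all } g\in G.
$$
By condition~(b), we may choose $u_\chi$ to be a unit of $R$. For a positive
integer $j$, the residue of $(\zeta^j-1)/\pi=1+\zeta+\ldots+\zeta^{j-1}$
equals~$j$. Hence
$$
D_g(\bar{u}_\chi)=\chi(g)\bar{u}_\chi.
$$
The derivations $D_g$ are linear over the compositum $\kappa E^p$. The elements
$\bar{u}_\chi$ are common eigenvectors of these operators with pairwise distinct
systems of eigenvalues, so they are linearly independent over $\kappa E^p$.
Finally, $E$ is generated over $\kappa E^p$ by the $N$ elements $\bar{x}_i$, whose
$p$-th powers lie in $\kappa E^p$. We conclude that
$$
p^r\le [E:\kappa E^p]\le p^N. \qedhere
$$
\end{proof}

\section{Diagonal hypersurfaces}
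\label{section:hypersurfaces}

We now apply Section~\ref{section:congruences} to quadrics, and more generally to
diagonal hypersurfaces of prime degree.

\begin{definition}\label{definition:reduction}
Let $X\subset\PP^{n-1}$, where $n\ge 3$, be a smooth hypersurface of prime
degree~$p$ over a field $\KK$ of characteristic zero. We say that $X$ has
\emph{rigid reduction} if there exist an extension $\LL$ of $\KK$ containing a
primitive $p$-th root of unity, a valuation ring $\OO$ of $\LL$ with residue field
$\kappa$ of characteristic $p$, and coordinates in which $X_\LL$ is given by
$$
a_1x_1^p+\ldots+a_nx_n^p=0,
$$
where $a_i\in\OO$ and the tuple $\bar{a}=(\bar{a}_1,\ldots,\bar{a}_n)$ is rigid
over $\kappa$.
\end{definition}

\begin{proposition}\label{proposition:bound}
If $X$ has rigid reduction, then every finite subgroup of $\Bir(X)$ is isomorphic
to $\mumu_p^r$ with $r\le n-1$.
\end{proposition}

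\begin{proof}
Since $X$ is geometrically integral, $\Bir(X)$ embeds into $\Aut(F/\LL)$, where
$F=\LL(X)$. Let $\mm$ be the maximal ideal of $\OO$, and put
$$
A=\OO[x_1,\ldots,x_{n-1}]\big/\big(a_1x_1^p+\ldots+a_{n-1}x_{n-1}^p+a_n\big).
$$
As $a_1$ is a unit, $A$ is a free $\OO$-module with a basis formed by the monomials
of degree less than $p$ in $x_1$. So $A$ is a subring of $A\otimes_\OO\LL$, and its
field of fractions is $F$. The ring $A/\mm A$ is a domain with field of fractions
$E=E(\bar{a})$.

Write a non-zero element of $A$ in this basis, and factor out a coefficient of the
least value. This represents it as the product of a constant and an element of
$A\setminus\mm A$. Hence every element of $F^*$ is the product of an element of
$\LL^*$ and a unit of the local ring $R=A_{\mm A}$. It follows that $R$ is a
valuation ring of $F$ with residue field~$E$, that $R\cap\LL=\OO$, and that
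$x_1,\ldots,x_{n-1}$ are integral coordinates.

For every $g\in\Aut(F/\LL)$ we have
$$
\sum_{i=1}^{n-1}a_i\,g(x_i)^p=-a_n=\sum_{i=1}^{n-1}a_ix_i^p.
$$
The elements $\bar{a}_1,\ldots,\bar{a}_{n-1}$ are anisotropic over $E$, because
$\bar{a}$ is rigid. So $g(x_i)-x_i\in\pi R$ by Lemma~\ref{lemma:congruence}, and
Lemma~\ref{lemma:Minkowski} applies with $N=n-1$.
\end{proof}

\begin{remark}
By Lemma~\ref{lemma:Minkowski}(i), in the situation of
Proposition~\ref{proposition:bound} the subgroup of $\Bir(X)$ generated by all
commutators and all $p$-th powers is torsion-free.
\end{remark}

The next three lemmas provide hypersurfaces with rigid reduction.

\begin{lemma}\label{lemma:generic}
Let $k$ be a field of characteristic zero containing a primitive $p$-th root of
unity. The hypersurface $\sum a_ix_i^p=0$ over the field of rational functions
$k(a_1,\ldots,a_n)$, where $n\ge 3$, has rigid reduction.
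\end{lemma}

\begin{proof}
Choose a valuation of $k$ with residue field $\kappa_0$ of characteristic $p$, and
take its Gauss extension. The residues $\bar{a}_i$ are independent variables over
$\kappa_0$. Thus $\bar{a}_1,\ldots,\bar{a}_{n-1}$ are anisotropic over
$\kappa_0(\bar{a}_1,\ldots,\bar{a}_{n-1})$, and $\bar{a}$ is rigid by
Lemma~\ref{lemma:transcendental}.
\end{proof}

\begin{lemma}\label{lemma:ramified}
A quadric as in Theorem~\ref{theorem:main}(ii) has rigid reduction.
\end{lemma}

\begin{proof}
If the residue field of $v$ has characteristic zero, compose $v$ with a valuation
of that field of residue characteristic $2$. The new value group maps onto
$\Gamma$ compatibly with the valuations, so the assumptions on the $a_i$ are
preserved. Thus we may suppose that the residue field $\kappa_0$ of $v$ has
characteristic~$2$.

Among the $a_i$, choose elements $t_1,\ldots,t_m$ whose values form a basis of the
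span of all $v(a_i)$ in $\Gamma/2\Gamma$. If the class of $v(a_n)$ is not in the
span of the others, take $t_m=a_n$. After rescaling the coordinates, we have
$$
a_i=c_it^{s_i},
$$
where the $c_i$ are units, and the multi-indices $s_i\in\{0,1\}^m$ are pairwise
distinct.

Consider the Gauss extension of $v$ to $\KK(\tau_1,\ldots,\tau_m)$, where the
$\tau_j$ are new variables, and extend it further to
$$
\LL=\KK(\tau_1,\ldots,\tau_m)\Big(\sqrt{t_1/\tau_1},\ldots,\sqrt{t_m/\tau_m}\Big).
$$
The last extension has degree at most $2^m$. Its ramification index is at
least~$2^m$, since the value group of $\LL$ contains all $v(t_j)/2$. So its residue
degree is $1$, and the residue field of $\LL$ is
$\kappa=\kappa_0(\tau_1,\ldots,\tau_m)$.

Over $\LL$ the form $q$ is isomorphic to $\sum c_i\tau^{s_i}x_i^2$. The residues
$\alpha_i=\bar{c}_i\tau^{s_i}$ are linearly independent over
$\kappa_0(\tau_1^2,\ldots,\tau_m^2)$, which contains $\kappa^2$. Hence the tuple
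$\alpha$ is anisotropic. If $n-1$ is a power of $2$, it is rigid by
Corollary~\ref{corollary:HL}. Otherwise $\alpha_n=\tau_m$, while
$\alpha_1,\ldots,\alpha_{n-1}$ lie in $\kappa_0(\tau_1,\ldots,\tau_{m-1})$, and
$\alpha$ is rigid by Lemma~\ref{lemma:transcendental}.
\end{proof}

\begin{lemma}\label{lemma:very-general}
A quadric as in Theorem~\ref{theorem:main}(iii) has rigid reduction.
\end{lemma}

\begin{proof}
Since $n-1\le 2^{m-1}$, we can choose distinct square-free monomials
$\alpha_1,\ldots,\alpha_{n-1}$ in $t_1,\ldots,t_{m-1}$. Put $\alpha_n=t_m$, and let
$M_0$ be the diagonal matrix with entries $\alpha_i$. All these entries have degree
at most $e$.

Let $c_\nu$ run through the coefficients of the entries $b_{ij}$, $i\le j$, of the
matrix $M$ of~$q$, and let $c_\nu^0\in\{0,1\}$ be the corresponding coefficients
for $M_0$. The numbers $(c_\nu-c_\nu^0)/2$ are algebraically independent over
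$\QQ$. Take the Gauss extension of the $2$-adic valuation with respect to them,
and extend it to $\CC$. Denote the residue field by $\kappa_0$. Finally, let $\OO$
be the ring of the Gauss extension to $\CC(t_1,\ldots,t_m)$.

By construction, $M$ is congruent to $M_0$ modulo $2\OO$. So its leading principal
minors $\Delta_1,\ldots,\Delta_n$ are units of $\OO$. Put $\Delta_0=1$. The form
$q$ is isomorphic to $\sum a_ix_i^2$ with $a_i=\Delta_i/\Delta_{i-1}$, and
$\bar{a}_i=\alpha_i$. The tuple $\alpha$ is rigid over $\kappa_0(t_1,\ldots,t_m)$
by Lemma~\ref{lemma:transcendental}.
\end{proof}

The bound in Proposition~\ref{proposition:bound} is optimal.

\begin{example}\label{example:diagonal}
Suppose that $\KK$ contains a primitive $p$-th root of unity, and that
$X\subset\PP^{n-1}$ is a smooth diagonal hypersurface of degree $p$ over $\KK$,
where $n\ge 3$. Multiplying the coordinates by $p$-th roots of unity gives a
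subgroup $\mumu_p^{n-1}\subset\Aut(X)$. For $p=2$ this applies to every smooth
quadric, since quadratic forms can be diagonalized.
\end{example}

One cannot replace ``rigid'' by ``anisotropic'' in
Definition~\ref{definition:reduction}, nor omit the last assumption in
Theorem~\ref{theorem:main}(ii).

\begin{example}\label{example:Pfister}
Let $\KK=\CC(a,b)$, and let $Q$ be the quadric surface
$$
x_1^2-ax_2^2-bx_3^2+abx_4^2=0.
$$
For the valuation induced from $\CC((a))((b))$, the values of its four
coefficients are distinct in $\Gamma/2\Gamma$. Since the form is the norm form of
a quaternion algebra, $Q$ is isomorphic to $C\times C$, where $C$ is the conic
$x_1^2-ax_2^2-bx_3^2=0$. So $Q$ is birational to $C\times\PP^1$, and $\Bir(Q)$
contains cyclic groups of all orders.
\end{example}

\section{Orthogonal Grassmannians}
\label{section:Grassmannians}

For isotropic subspaces of higher dimension, we apply
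Lemma~\ref{lemma:congruence} to each vector of a basis.

\begin{lemma}\label{lemma:Grassmannian}
Let $k$ be a field of characteristic zero, and let $q=\sum a_ix_i^2$ over the field
of rational functions $\LL=k(a_1,\ldots,a_n)$. Let $Y=\OG(m,q)$, where $0<m<n/2$.
Then every finite subgroup of $\Bir(Y)$ is isomorphic to $\mumu_2^r$ with
$r\le\dim Y+m$.
\end{lemma}

\begin{proof}
Put $d=n-m$. The variety $Y$ is geometrically integral of dimension
$md-m(m+1)/2$. Consider the open subset of $Y$ formed by the subspaces that project
isomorphically onto the last $m$ coordinates. Such a subspace is spanned by the
rows of a unique matrix $(x\mid I_m)$, where $x=(x_{ji})$ has size $m\times d$ and
satisfies
\begin{align}
\sum_{i=1}^{d}a_ix_{ji}^2&=-a_{d+j} &&\text{for } 1\le j\le m,\label{eq:isotropic}\\
\sum_{i=1}^{d}a_ix_{li}x_{ji}&=0 &&\text{for } 1\le l<j\le m.\label{eq:orthogonal}
\end{align}
This subset has a geometric point $y_0$ with $x_{ji}=0$ for $i\neq j$ and
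$x_{jj}\neq 0$. So the $x_{ji}$ generate the field $F=\LL(Y)$ over $\LL$.

Call the coordinates $x_{ji}$ with $i\ge j$ \emph{free}. Their number is
$$
N=md-\frac{m(m-1)}{2}=\dim Y+m.
$$
For a fixed $j$, equations~\eqref{eq:orthogonal} form a linear system in
$x_{j1},\ldots,x_{j,j-1}$ with determinant
$$
\Delta_j=\det\big(a_ix_{li}\big)_{l,i<j},
$$
which does not vanish at $y_0$. By induction on $j$, Cramer's rule expresses all
$x_{ji}$ as rational functions of $a_1,\ldots,a_d$ and the free coordinates.
By~\eqref{eq:isotropic}, the same then holds for $a_{d+1},\ldots,a_n$. Thus these
$d+N$ elements generate $F$ over $k$. They are algebraically independent, since
the transcendence degree of $F$ over $k$ is $n+\dim Y=d+N$.

Choose a valuation of $k$ of residue characteristic $2$. Let $R$ be the ring of its
Gauss extension to $F$ with respect to these generators, and let $E$ be the residue
field. The free coordinates are integral coordinates on $F$ over $\LL$. The
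elements $\bar{a}_1,\ldots,\bar{a}_d$ are anisotropic over~$E$, because they are
among the variables of this field of rational functions.

We claim that all $x_{ji}$ lie in $R$. Consider the polynomial ring over $\ZZ$ in
$a_1,\ldots,a_d$ and the free coordinates, and map it to $\FF_2(a_1,\ldots,a_d)$ by
sending $x_{jj}$ to $1$ and the other free coordinates to $0$. Let $S$ be its
localization at the kernel of this map. A polynomial outside the kernel is
non-zero modulo $2$, so $S\subset R$. Suppose that the first $j-1$ rows of $x$ have
entries in $S$ and specialize to the first $j-1$ standard basis vectors. Then
$\Delta_j$ specializes to $a_1\cdots a_{j-1}$, and thus is a unit of $S$. The
constant terms of the linear system specialize to zero. Hence the $j$-th row has
entries in $S$ and specializes to the $j$-th standard basis vector. The claim
follows by induction.

Now let $g\in\Aut(F/\LL)$. By~\eqref{eq:isotropic}, for each $j$ one has
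$$
\sum_{i=1}^{d}a_i\,g(x_{ji})^2=\sum_{i=1}^{d}a_ix_{ji}^2.
$$
Lemma~\ref{lemma:congruence} gives $g(x_{ji})-x_{ji}\in 2R$. It remains to apply
Lemma~\ref{lemma:Minkowski} to the $N$ free coordinates.
\end{proof}

\section{Proofs of the main results}
\label{section:results}

We begin with an observation about the generic form $q$ over a field $k$. Its
matrix can be written uniquely as $U^TDU$, where $U$ is upper unitriangular and
$D=\operatorname{diag}(a_1,\ldots,a_n)$. The elements $a_i$ and the entries of $U$
above the diagonal generate the field $k(b_{ij})$. There are $n(n+1)/2$ of them, so
they are algebraically independent over $k$. Therefore $q$ is isomorphic to the
form $\sum a_ix_i^2$ over the field of rational functions $k'(a_1,\ldots,a_n)$,
where $k'$ is generated over $k$ by the entries of~$U$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The quadric $Q$ has rigid reduction. In case~(i) this follows from the above
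observation and Lemma~\ref{lemma:generic}; in cases~(ii) and~(iii) it follows from
Lemmas~\ref{lemma:ramified} and~\ref{lemma:very-general}. By
Proposition~\ref{proposition:bound}, every finite subgroup of $\Bir(Q)$ is
isomorphic to $\mumu_2^r$ with $r\le n-1$. All these groups occur by
Example~\ref{example:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:flags}]
For $s=1$, combine the above observation with Lemma~\ref{lemma:Grassmannian}. For
$s\ge 2$, the variety $Y$ is a flag bundle of positive relative dimension,
associated with the tautological vector bundle on $\OG(m_s,q)$. So $Y$ is
birational to $\OG(m_s,q)\times\PP^l$ for some $l\ge 1$. Since $k$ contains all
roots of unity, $\Bir(Y)$ contains cyclic groups of all orders.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:prime}]
Combine Lemma~\ref{lemma:generic}, Proposition~\ref{proposition:bound}, and
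Example~\ref{example:diagonal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Jordan}]
Let $Q$ be the generic fiber. The map $X\to B$ is the maximal rationally connected
fibration of $X$, so every birational automorphism of $X$ induces one of $B$. Thus
a finite subgroup $G\subset\Bir(X)$ fits into an exact sequence
$$
1\to G_Q\to G\to G_B\to 1,
$$
where $G_Q\subset\Bir(Q)$ and $G_B\subset\Bir(B)$. By Theorem~\ref{theorem:main},
the group $G_Q$ embeds into~$\mumu_2^{n-1}$. Since $B$ is not uniruled, $\Bir(B)$
is Jordan, and there is a constant $c$ such that each of its finite abelian
subgroups is generated by at most $c$ elements; see
\cite[Theorem~1.8 and Remark~6.9]{PS}.

After replacing $G$ by a subgroup of bounded index, we may assume that $G_B$ is
abelian and $G_Q$ is central. Then all commutators in $G$ are central and have
order at most~$2$, so all squares are central. Hence the center of $G$ has index at
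most $2^c$. The original group therefore contains an abelian subgroup of bounded
index. The intersection of its conjugates is a normal abelian subgroup of bounded
index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
T.~Bandman, Yu.~G.~Zarhin,
\emph{Jordan groups, conic bundles and abelian varieties},
Algebr. Geom. \textbf{4} (2017); arXiv:1512.01744.

\bibitem{Birkar}
C.~Birkar,
\emph{Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. (2) \textbf{193} (2021).

\bibitem{CJS}
N.~Chen, L.~Ji, D.~Stapleton,
\emph{Fano hypersurfaces with no finite order birational automorphisms},
preprint (2022).

\bibitem{EP}
A.~J.~Engler, A.~Prestel,
\emph{Valued fields}, Springer, 2005.

\bibitem{HL}
D.~W.~Hoffmann, A.~Laghribi,
\emph{Isotropy of quadratic forms over the function field of a quadric in
characteristic~$2$}, J. Algebra \textbf{295} (2006).

\bibitem{KM}
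N.~Karpenko, A.~Merkurjev,
\emph{Essential dimension of quadrics},
Invent. Math. \textbf{153} (2003).

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Nonrational hypersurfaces},
J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{PS}
Yu.~Prokhorov, C.~Shramov,
\emph{Jordan property for groups of birational selfmaps},
Compos. Math. \textbf{150} (2014); arXiv:1307.1784.

\bibitem{Scully}
S.~Scully,
\emph{Rational maps between quasilinear hypersurfaces},
Compos. Math. \textbf{149} (2013).

\bibitem{Shramov}
C.~Shramov,
\emph{Automorphisms of cubic surfaces without points},
Internat. J. Math. \textbf{31} (2020).

\bibitem{SV-surfaces}
C.~Shramov, V.~Vologodsky,
\emph{Automorphisms of pointless surfaces},
arXiv:1807.06477.

\bibitem{SV-groups}
C.~Shramov, V.~Vologodsky,
\emph{Boundedness for finite subgroups of linear algebraic groups},
Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2009.14485.

\bibitem{Totaro}
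B.~Totaro,
\emph{Birational geometry of quadrics in characteristic~$2$},
J. Algebraic Geom. \textbf{17} (2008).

\end{thebibliography}

\end{document}
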